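\documentclass[final,12pt]{elsarticle}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}
\journal{arXiv}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}
\title{Sharp Perimeter Inequalities for Moments of Distances on Convex Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $-1<p\le2$ we find the best lower bound, in terms of the perimeter,
for the $L^p$-mean of the distance between two independent uniform points on a
closed convex plane curve. The doubled segment is extremal up to
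$p_*\approx1.3003$, and the equilateral triangle is extremal from $p_*$ on.
The segment also minimizes the mean of every nondecreasing concave function of
the distance, even when the length of the arc between the points is prescribed.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Throughout, $K\subset\R^2$ is a convex body of perimeter $P$, and $B_1,B_2$ are
independent points whose law is normalized arclength on $\partial K$. For
$p>-1$ put
\[
 \theta_p(K)=\bigl(\E|B_1-B_2|^p\bigr)^{1/p},
 \qquad \theta_0(K)=\exp\E\log|B_1-B_2|.
\]

For $p\le2$ the ratio $\theta_p(K)/P$ is largest for the disk
\cite{Luko,ACFGH}; see also \cite{TokmachevBoundary} for $p=1$. To our
knowledge, the sharp lower bound was known for two exponents only.
Shen~\cite{Shen} proved that $\theta_1(K)>P/6$, as proposed by Gusakova and
Zaporozhets (see \cite{Tokmachev2026}); here the extremal shape is a segment.
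Sachs~\cite{Sachs}, and later Hall~\cite{Hall}, showed that among convex curves
of given length the equilateral triangle has the least moment of inertia, that
is, $\theta_2(K)^2\ge P^2/27$. We determine the sharp bound in the whole range
$-1<p\le2$. Let
\[
 S_p=\frac12\left(\frac{2}{(p+1)(p+2)}\right)^{1/p},\qquad
 T_p=\frac13\left(\frac{2+4(p+1)j_p}{3(p+1)(p+2)}\right)^{1/p},
\]
where $j_p=\int_0^1(1-t+t^2)^{p/2}\,dt$, and let $S_0=\frac12e^{-3/2}$. These
are the values of $\theta_p/P$ for the doubled segment and for the equilateral
triangle.

\begin{thm}\label{thm:moments}
The equation $S_p=T_p$ has exactly one root $p_*\approx1.3003$ in $[1,2]$.
Every planar convex body $K$ satisfies
\[
 \theta_p(K)>S_pP\quad(-1<p<p_*),\qquad
 \theta_p(K)\ge T_pP\quad(p_*\le p\le2).
\]
Both constants are sharp. For $p_*\le p<2$, equality holds exactly when $K$ is
an equilateral triangle.
\end{thm}

For $p\le1$ we prove more: the power can be replaced by any nondecreasing
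concave function, and the comparison with the segment holds for each arc length
separately.

\begin{thm}\label{thm:concave}
Let $\gamma$ parametrize $\partial K$ by arclength, and let
$f:(0,\infty)\to\R$ be nondecreasing and concave. For every $0<u\le P/2$,
\begin{equation}\label{eq:fixed-arc}
 \int_0^Pf\bigl(|\gamma(s+u)-\gamma(s)|\bigr)\,ds
 \ge(P-2u)f(u)+2\int_0^uf(r)\,dr.
\end{equation}
Consequently, if $U,V$ are independent and uniform on $[0,P/2]$, then
\begin{equation}\label{eq:concave-order}
 \E f(|B_1-B_2|)\ge\E f(|U-V|).
\end{equation}
\end{thm}

For example, the chords subtending arcs of length $u$ have mean length at least
$u(1-u/P)$. Averaging this over $u$ gives Shen's constant $1/6$.

Inequality \eqref{eq:fixed-arc} is a reverse form, for convex curves, of the
mean chord inequalities in \cite{Luko,ACFGH}. The case $p=1$ of
Theorem~\ref{thm:moments}, together with \cite{BonnetEtAl}, implies the planar
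Zaporozhets--Tarasov inequality, first proved in \cite{ShenAug2026,Kukushkin}.
Csat\'o, Giovagnoli and Roy~\cite{CGR} recently studied the one-point integrals
$\int_{\partial K}|x|^p$ for $-1<p\le2$. They showed that the segment is
extremal among convex curves with two orthogonal axes of symmetry through the
origin, and they describe the history of the case $p=2$.

We do not determine the minimum for $p>2$, nor do we treat higher dimensions.
The bound $T_pP$ cannot persist for all $p$, because $\theta_p$ tends to the
diameter as $p\to\infty$, and the disk has a smaller diameter than the
equilateral triangle of the same perimeter.

The proof has three parts and does not use the results above. We first show
that the squared distances on any convex curve dominate an average of the
squared distances on triangles. Next, we obtain Theorem~\ref{thm:concave} from
an elliptic differential inequality and the maximum principle. Finally, for
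$1\le p<2$ we continue the $p$th moment of a triangle analytically in its side
lengths. The resulting integral formula excludes every nondegenerate triangle
except the equilateral one.

We begin with the class of curves used below and two elementary formulas.

\begin{defi}
A \emph{convex loop} of length $P$ is a unit-speed map
$\gamma:\R/P\mathbb Z\to\R^2$ that runs once around the boundary of a convex
body, or back and forth along a segment of length $P/2$. It is
\emph{triangular} if its convex hull is a triangle or a segment. For $p>0$ put
\[
 J(\gamma)=\frac{p+2}{2}\int_0^P\!\!\int_0^P|\gamma(s)-\gamma(t)|^p\,ds\,dt.
\]
\end{defi}

\begin{lem}\label{lem:basic}
For the doubled segment, \eqref{eq:fixed-arc} is an equality. For a triangle
with sides $a,b,c$,
\begin{equation}\label{eq:J}
 J=\frac{a^{p+2}+b^{p+2}+c^{p+2}}{p+1}+(b+c)I_a+(c+a)I_b+(a+b)I_c,
\end{equation}
where $I_a$ is the integral over the side $a$ of the $p$th power of the
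distance to the opposite vertex, and $I_b,I_c$ are defined likewise. In
particular, for $P=3$ the doubled segment and the equilateral triangle have
\begin{equation}\label{eq:two-values}
 J_{\rm seg}=\frac{9(3/2)^p}{p+1},\qquad J_{\rm eq}=\frac3{p+1}+6j_p.
\end{equation}
\end{lem}

\begin{proof}
On the doubled segment, an arc of length $u$ has chord $u$ unless it passes one
of the two endpoints. If it does so at time $t\in(0,u)$, its chord is $|2t-u|$.
This gives the first assertion.

In a triangle, pairs of points on the side $a$ contribute $a^{p+2}/(p+1)$ to
$J$. For points on the sides $b$ and $c$ at distances $s$ and $t$ from their
common vertex, the integrand is homogeneous of degree $p$ in $(s,t)$. By Euler's
identity and the divergence theorem, its integral over $[0,b]\times[0,c]$ is
$(bI_c+cI_b)/(p+2)$. Summing over ordered pairs of sides proves \eqref{eq:J}.
\end{proof}

\section{The reduction to triangles}

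We deform a polygon by Steiner's device of four hinges and compare it with a
polygon in $\R^4$. The idea that convex polygons have the longest chords among
spatial polygons with the same sides goes back to Sallee~\cite{Sallee} and
Connelly~\cite{Connelly}.

\begin{prop}\label{prop:triangles}
For every convex loop $\gamma$ there is a random triangular loop $\eta$ of the
same length such that
\begin{equation}\label{eq:domination}
 |\gamma(s)-\gamma(t)|^2\ge\E|\eta(s)-\eta(t)|^2\qquad\text{for all }s,t.
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\gamma$ bounds a polygon $K$ with $n\ge4$ vertices. Choose
four vertices $A,B,C,D$ in cyclic order. Then $K$ is the union of the triangles
$ABC$ and $ACD$ and of four convex caps, possibly empty, attached to the sides
of $ABCD$. Keep these four sides and the caps rigid, and vary $\xi=|AC|^2$.

Let $(\xi_0,\xi_1)$ be the maximal interval around the initial value $\bar\xi$
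on which both triangles are nondegenerate and the angles of the polygon at
$A,B,C,D$ are less than $\pi$. On this interval the polygon is convex, since it
turns the same way at every vertex and its total turning is $2\pi$. Letting
$\xi\to\xi_i$ along a subsequence, with one point fixed, we obtain a convex loop
$\gamma_i$, $i=0,1$. If $\gamma_i$ bounded a polygon with corners at all four
hinges, the interval could be extended. Hence $\gamma_i$ is a doubled segment
or bounds a polygon with fewer than $n$ vertices.

Let $\varphi_i:K\to\R^2$ be the continuous map that is affine on the two
triangles, isometric on the caps, and satisfies $\varphi_i\circ\gamma=\gamma_i$.
Write $\bar\xi=(1-\lambda)\xi_0+\lambda\xi_1$ and set
\[
 \varphi=\bigl(\sqrt{1-\lambda}\,\varphi_0,\ \sqrt\lambda\,\varphi_1\bigr):K\to\R^4.
\]
This map is isometric on each cap. It preserves the three side lengths of each
triangle, so it is isometric on the triangles as well. A continuous piecewise
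isometry of a convex set is $1$-Lipschitz. Therefore
\[
 |\gamma(s)-\gamma(t)|^2\ge(1-\lambda)|\gamma_0(s)-\gamma_0(t)|^2
 +\lambda|\gamma_1(s)-\gamma_1(t)|^2,
\]
and induction on $n$ proves \eqref{eq:domination} for polygons.

Any convex loop is a uniform limit of polygonal convex loops of the same
length. The triangular loops of length $P$ with $\eta(0)=0$ form a compact set
in the uniform metric. The laws of the corresponding random loops thus have a
weak limit point, and it satisfies \eqref{eq:domination}.
\end{proof}

\section{The lower bound for concave functions}

In the next two propositions $\gamma$ is smooth, counterclockwise and positively
curved. Write $\gamma'=e^{i\alpha}$ with $\alpha'>0$, and put
$\rho(s,t)=|\gamma(t)-\gamma(s)|$. Subscripts denote partial derivatives. In
integrals over $s$, the function $\rho$ and its derivatives are evaluated at
$(s,s+u)$. For $0<u<P$ and $r\ge0$, let
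\[
 \bar u=\min(u,P-u),\qquad \Phi(r,u)=\int_0^P(r-\rho)_+\,ds.
\]
The first proposition uses the curve $s\mapsto\gamma(s+u)-\gamma(s)$. For
$u=P/2$ this is, up to a factor, the halving pair transformation of
\cite{DEGKR}.

\begin{prop}\label{prop:twist}
For $0<r\le\bar u$,
\begin{equation}\label{eq:twist}
 \Phi(r,u)\le\frac{r^2}{2}\int_{\{\rho<r\}}\rho_{st}\,ds.
\end{equation}
\end{prop}

\begin{proof}
By scaling we may take $r=1$. Define
\[
 \beta=\frac{\alpha(s+u)-\alpha(s)}2\in(0,\pi),\qquad
 \vartheta=\frac{\alpha(s+u)+\alpha(s)}2,
\]
and write $\gamma(s+u)-\gamma(s)=(h+iy)e^{i\vartheta}$, so that
$\rho^2=h^2+y^2$. The derivative of this chord with respect to $s$ is
$2i\sin\beta\,e^{i\vartheta}$. Hence
\begin{equation}\label{eq:hy}
 h'=y\vartheta',\qquad y'=2\sin\beta-h\vartheta',\qquad \vartheta'>0.
\end{equation}
Moreover,
\[
 h=\int_s^{s+u}\cos(\alpha-\vartheta(s))
 =-\int_{s+u}^{s+P}\cos(\alpha-\vartheta(s)).
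\]
The cosine is at least $\cos\beta$ on the first arc and at most $\cos\beta$ on
the second. Thus $h\ge\bar u|\cos\beta|\ge|\cos\beta|$, and on the set
$\{\rho<1\}$ we have
\[
 \lambda:=\frac{\sin\beta}{\sqrt{1-h^2}}\ge1.
\]

Differentiating $\rho^2/2$ gives
\[
 \rho\rho_t=h\cos\beta+y\sin\beta,\qquad
 \rho\rho_s=y\sin\beta-h\cos\beta,\qquad
 \rho\rho_{st}+\rho_s\rho_t=-\cos2\beta.
\]
It follows that $\rho\rho_{st}=h^2/\rho^2-\cos^2\beta$. On $\{\rho<1\}$ put
$Z=h^2(1-\rho^2)/(2\rho^3)$. Since $h\le\rho$, we have
$0\le Z\le(1-h^2)/(2\rho)$, and so
\begin{equation}\label{eq:rho-st}
 \frac{\rho_{st}}2=Z+(\lambda^2-1)\frac{1-h^2}{2\rho}\ge\lambda^2Z.
\end{equation}

On the same set consider
\[
 W=-\frac{y\,(1-\rho)^2}{4\rho\sqrt{1-h^2}},
\]
regarded as a function of $h$ and $y$. Direct differentiation yields
\[
 W_y=\frac{1-\rho-Z}{2\sqrt{1-h^2}},\qquad
 yW_h-hW_y=\frac{(1-\rho)^2}{4\rho}\cdot\frac{h(1-\rho^2)}{(1-h^2)^{3/2}}\ge0.
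\]
By \eqref{eq:hy}, the derivative along the curve satisfies
$W'\ge\lambda(1-\rho-Z)$. Adding \eqref{eq:rho-st}, we get
\[
 W'+\frac{\rho_{st}}2\ge\lambda(1-\rho)+(\lambda^2-\lambda)Z\ge1-\rho.
\]
Finally, $|W|\le(1-\rho)^2/(4\rho)$, so $W$ tends to zero at the ends of each
component of $\{\rho<1\}$. If this set is the whole circle, $W$ is periodic. In
both cases $W'$ integrates to zero, which proves \eqref{eq:twist}.
\end{proof}

\begin{prop}\label{prop:maximum}
For $0\le r\le\bar u$ we have $\Phi(r,u)\le r^2$.
\end{prop}

\begin{proof}
We will use that, for any smooth function $q(s,t)$ periodic in both variables,
\begin{equation}\label{eq:parts}
 \frac{d^2}{du^2}\int_0^Pq\,ds=\int_0^Pq_{tt}\,ds=-\int_0^Pq_{st}\,ds.
\end{equation}
Indeed, $q_{st}+q_{tt}$ is the derivative of $q_t(s,s+u)$ with respect to $s$.
Only smoothness away from the diagonal is needed.

First take $r=\bar u$. Then $\rho<r$ for all $s$, so
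\[
 D(u):=\Phi(\bar u,u)-\bar u^2=u(P-u)-\int_0^P\rho\,ds.
\]
This function is smooth on $(0,P)$ and tends to zero at both ends. By
\eqref{eq:parts} and \eqref{eq:twist},
\[
 D''(u)=-2+\int_0^P\rho_{st}\,ds\ge\frac{2D(u)}{\bar u^2}.
\]
Hence $D$ has no positive maximum, and $D\le0$.

Now consider the triangle $\Omega=\{(r,u):0<r<\bar u\}$. Take smooth convex
functions $\chi_m$, vanishing on $(-\infty,0]$, such that $\chi_m(x)\to x_+$
uniformly and $\chi_m'\to\mathbf 1_{(0,\infty)}$ pointwise and boundedly. By
\eqref{eq:parts} and $|\rho_s|,|\rho_t|\le1$,
\[
 \begin{aligned}
 (\partial_r^2+\partial_u^2)\int_0^P\chi_m(r-\rho)\,ds
 &=\int_0^P\bigl[\chi_m''(r-\rho)(1-\rho_s\rho_t)+\chi_m'(r-\rho)\rho_{st}\bigr]ds\\
 &\ge\int_0^P\chi_m'(r-\rho)\rho_{st}\,ds.
 \end{aligned}
\]
Let $m\to\infty$ and apply \eqref{eq:twist}. In the sense of distributions on
$\Omega$ we obtain $(\partial_r^2+\partial_u^2)\Phi\ge2\Phi/r^2$. Thus
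$\Psi=\Phi-r^2$ satisfies
\[
 (\partial_r^2+\partial_u^2)\Psi\ge\frac{2\Psi}{r^2}.
\]
The function $\Psi$ is continuous on $\overline\Omega$. It vanishes for $r=0$
and equals $D\le0$ on the other two sides. On the bounded open set $\{\Psi>0\}$
it is subharmonic with zero boundary values, so this set is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
Every convex loop is a uniform limit of smooth positively curved ones of the
same length. Hence Proposition~\ref{prop:maximum} holds for every $K$. For
$0<r\le u\le P/2$, the doubled segment has $\Phi(r,u)=r^2$ by
Lemma~\ref{lem:basic}. On $(0,u]$ we can write
\begin{equation}\label{eq:representation}
 f(\rho)=f(u)-\int_{(0,u]}(r-\rho)_+\,\nu(dr),
\end{equation}
where $\nu\ge0$ equals $-f''$ on $(0,u)$ and has an atom $f'(u-)$ at $u$.
Tonelli's theorem now shows that the left side of \eqref{eq:fixed-arc} is at
least its value for the doubled segment. This proves \eqref{eq:fixed-arc}.
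Integrating over $u\in(0,P/2]$ gives \eqref{eq:concave-order}.
\end{proof}

\section{The lower bound for moments}

Fix $1\le p<2$. For a triangle with semiperimeter $\sigma$, write
\[
 a=y+z,\qquad b=x+z,\qquad c=x+y.
\]
We fix $a=1$ and $x>0$, so that $\sigma=1+x$, and let $y$ and $z$ vary. Then
$J$ is a function $F(\mu)$ of $\mu=yz\in[0,1/4]$, and $F(0)$ is its value for
the doubled segment.

For $\tau>0$, define $\zeta>0$ by $\tau=\zeta(1+\zeta)$, and put
\[
 \ell=\sigma+\zeta,\qquad n=\zeta-x,\qquad k=2\sqrt{\sigma x\tau},\qquad
 \kappa=\int_{-\pi/2}^{\pi/2}\cos^{p+1}t\,dt.
\]
Set $R(\tau)=0$ for $\zeta\le x$, and for $\zeta>x$ set
\begin{equation}\label{eq:R}
 R(\tau)=\int_0^nr^p\left[n+\frac{(1-n)r}{\sqrt{r^2+(k/\ell)^2}}
 -\frac{(1+2x)r}{\sqrt{r^2+k^2}}\right]dr.
\end{equation}

\begin{prop}\label{prop:cauchy}
For $0<\mu<1/4$,
\begin{equation}\label{eq:cauchy}
 F(\mu)-F(0)-\mu F'(\mu)=\frac{\mu^2}{\pi}\int_0^\infty
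 \frac{g(\tau)}{\tau(\tau+\mu)^2}\,d\tau,
\end{equation}
where
\[
 g(\tau)=\kappa\sin\frac{\pi p}2\,(\sigma-\zeta)(k/\ell)^{p+1}+\sin(\pi p)R(\tau).
\]
\end{prop}

\begin{proof}
Let $G(\phi)=\int_0^\phi\cosh^{p+1}t\,dt$. With the principal power, $G$ is
odd, holomorphic in the strip $|\Im\phi|<\pi/2$, and continuous on its closure.
It satisfies $G(\phi)=O(e^{(p+1)|\Re\phi|})$. The logarithms of the cotangents
of the half-angles of the triangle are
\[
 \phi_a=\frac12\log\frac{\sigma x}{yz},\qquad
 \phi_b=\frac12\log\frac{\sigma y}{xz},\qquad
 \phi_c=\frac12\log\frac{\sigma z}{xy}.
\]
The altitude to the side $a$ is $h_a=2\sqrt{\sigma x\mu}/a$. Writing the
coordinate along this side, measured from the foot of the altitude, as
$h_a\sinh t$, we find
\begin{equation}\label{eq:Ia}
 I_a=(4\sigma x\mu)^{(p+1)/2}a^{-p-1}\bigl(G(\phi_b)+G(\phi_c)\bigr),
\end{equation}
and similarly for $I_b$ and $I_c$.

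Now let $z\in\C\setminus\bigl((-\infty,0]\cup[1,\infty)\bigr)$ and $y=1-z$.
None of $\mu$, $y/z$, $b$, $c$ lies in $(-\infty,0]$. With principal branches,
\eqref{eq:J} and \eqref{eq:Ia} therefore define a holomorphic function of $z$,
invariant under $z\mapsto1-z$. It follows that $F$ extends holomorphically to
$\C\setminus(-\infty,0]$, with $F(\bar\mu)=\overline{F(\mu)}$.

The bound on $G$ shows that $F$ is bounded near $0$. As $z\to\infty$, it shows
that $I_a,I_b,I_c=O(|z|^{p+1})$, and hence $F(\mu)=O(|\mu|^{1+p/2})$. Also, $F$
is continuous up to each side of the negative axis. The only point to check is
$b=0$, or symmetrically $c=0$. There $\phi_a$ and $\phi_c$ approach the opposite
zeros $\pm i\pi/2$ of $\cosh$ at rate $O(|b|)$. Thus
$G(\phi_a)+G(\phi_c)=O(|b|^{p+2})$ and $I_b=O(|b|)$.

We next show that $\Im F(-\tau+i0)=g(\tau)$. Put $\omega=e^{i\pi(p+1)/2}$ and
$H(\phi)=\int_0^\phi\sinh^{p+1}t\,dt$. For real $\phi$ of sign $\varepsilon$,
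\[
 G(\phi\pm i\pi/2)=\pm i\kappa/2+\varepsilon\,\omega^{\pm\varepsilon}H(|\phi|).
\]
The value $\mu=-\tau+i0$ corresponds to $z=-\zeta+i0$. At this point
\[
 b=-n+i0,\qquad c=\ell,\qquad (4\sigma x\mu)^{(p+1)/2}=\omega k^{p+1}.
\]
The imaginary parts of $\phi_a,\phi_b,\phi_c$ are $-\pi/2,-\pi/2,\pi/2$, and
\[
 \sinh\Re\phi_a=-\frac{n\ell}{k},\qquad \Re\phi_b>0,\qquad
 \sinh\Re\phi_c=\frac nk.
\]
Write $H_a=H(|\Re\phi_a|)$, and define $H_b,H_c$ likewise. If $n<0$, then $I_a$
and $I_b$ are real, while
\[
 I_c=(k/\ell)^{p+1}(-i\omega\kappa+H_a+H_b).
\]
If $n>0$, then $b^{-p-1}=\omega^{-2}n^{-p-1}$ and $b^{p+2}=e^{i\pi p}n^{p+2}$,
and we obtain
\[
 \begin{gathered}
 I_a=k^{p+1}(H_b+\omega^2H_c),\qquad I_b=(k/n)^{p+1}(H_c-H_a),\\
 I_c=(k/\ell)^{p+1}(-i\omega\kappa+H_b-\omega^2H_a).
 \end{gathered}
\]
In the latter case
\[
 k^{p+1}H_c=\int_0^n\frac{r^{p+1}\,dr}{\sqrt{r^2+k^2}},\qquad
 (k/\ell)^{p+1}H_a=\int_0^n\frac{r^{p+1}\,dr}{\sqrt{r^2+(k/\ell)^2}}.
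\]
We have $-i\omega=e^{i\pi p/2}$, $\omega^2=-e^{i\pi p}$, $b+c=1+2x$ and
$a+b=\sigma-\zeta=1-n$. Taking imaginary parts in \eqref{eq:J} gives $g(\tau)$
in both cases.

Finally, for $0<\epsilon<\mu$ integrate $F(w)/((w-\epsilon)(w-\mu)^2)$ over a
keyhole contour around the negative axis. The small circle contributes nothing
in the limit because $F$ is bounded, and the large one because $p<2$. Hence
\[
 \frac{F(\mu)-F(\epsilon)-(\mu-\epsilon)F'(\mu)}{(\mu-\epsilon)^2}
 =\frac1\pi\int_0^\infty\frac{g(\tau)\,d\tau}{(\tau+\epsilon)(\tau+\mu)^2}.
\]
Since $g(\tau)=O(\tau^{(p+1)/2})$ near zero, we may let $\epsilon\to0$.
\end{proof}

\begin{prop}\label{prop:minimizers}
For $1\le p<2$, every minimizer of $J$ among triangular loops of a given length
is a doubled segment or an equilateral triangle.
\end{prop}

\begin{proof}
Suppose that some other triangle is a minimizer. Label it so that
$z\le x\le y$, and scale it so that $y+z=1$. Then $0<z<y$ and $0<x<1$. Thus
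$\mu=yz$ lies in $(0,1/4)$, and $F'(\mu)=0$. Since $z\le x\le1-z$, we also have
\begin{equation}\label{eq:mu}
 \mu\le\mu_0:=x(1-x)\le(3-2\sqrt2)\sigma<0.172\,\sigma.
\end{equation}

We first bound $R$. For fixed $r$, the function $\psi(v)=r/\sqrt{r^2+v^2}$
satisfies $\psi(0)=1$ and $|\psi'|\le2/(3\sqrt3\,r)$. The bracket in
\eqref{eq:R} equals
\[
 n\bigl(1-\psi(k/\ell)\bigr)+\bigl(\psi(k/\ell)-\psi(k)\bigr)-2x\psi(k)
 \le\frac{2(n+\ell-1)}{3\sqrt3\,r}\cdot\frac k\ell.
\]
As $n+\ell-1=2\zeta$ and $n\le\zeta$, this gives
$R\le4k\zeta^{p+1}/(3\sqrt3\,p\ell)$. Put $\chi=-\cos(\pi p/2)\in[0,1)$, so that
$\sin\pi p=-2\chi\sin(\pi p/2)$. By \eqref{eq:cauchy},
\begin{equation}\label{eq:QN}
 F(\mu)-F(0)\ge\frac{\mu^2}{\pi}\sin\frac{\pi p}2\,(Q-N_1-N_2),
\end{equation}
where
\[
 \begin{gathered}
 Q=\kappa\int_{\{\zeta<\sigma\}}\frac{(\sigma-\zeta)(k/\ell)^{p+1}}{\tau(\tau+\mu_0)^2}\,d\tau,\qquad
 N_1=\kappa\int_{\{\zeta>\sigma\}}\frac{(\zeta-\sigma)(k/\ell)^{p+1}}{\tau^3}\,d\tau,\\
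 N_2=\frac{8\chi}{3\sqrt3\,p}\int_{\{\zeta>x\}}\frac{k\zeta^{p+1}}{\ell\tau^3}\,d\tau.
 \end{gathered}
\]
We have $k/\ell\le2\sqrt{\sigma x}$, $\ell\ge1+\zeta$ and
$d\tau/\tau^3\le2\zeta^{-5}d\zeta$. Therefore
\begin{equation}\label{eq:N}
 N_1\le\frac{\kappa(4\sigma x)^{(p+1)/2}}{6\sigma^3},\qquad
 N_2\le\frac{16\chi\sqrt{\sigma x}}{3\sqrt3\,p}
 \int_x^\infty\frac{\zeta^{p-3/2}(1+2\zeta)}{(1+\zeta)^{7/2}}\,d\zeta.
\end{equation}

\smallskip
\emph{Case $1\le p\le3/2$.} We compare all three terms with
$\Lambda=2^{p+1}\kappa x^{p-1}$. First,
\[
 \frac{N_1}\Lambda\le\frac1{6\sigma}\Bigl(\frac x\sigma\Bigr)^{(3-p)/2}
 \le\frac{\sqrt x}{6(1+x)^{3/2}}\le\frac1{9\sqrt3}<0.07.
\]

Next, $\zeta^{p-3/2}\le x^{p-3/2}$ in \eqref{eq:N}, whence
\[
 N_2\le\frac{16\chi}{3\sqrt3\,p}\,x^{p-1}\Bigl(\frac4{3\sigma}-\frac2{5\sigma^2}\Bigr)
 \le\frac{16}{3\sqrt3}\cdot\frac{14}{15}\cdot\frac\chi p\,x^{p-1}.
\]
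Jensen's inequality gives $2^{p+1}\kappa\ge\pi2^{(p+1)/2}$, because the mean of
$4\cos^2t$ is $2$. The function $\chi/(p\,2^{(p+1)/2})$ increases on $[1,3/2]$,
since its logarithmic derivative is at least $\pi/2-1-\frac12\log2>0$.
Evaluating it at $p=3/2$, we get
\[
 \frac{N_2}\Lambda\le\frac{16}{3\sqrt3}\cdot\frac{14}{15}\cdot
 \frac{2^{-1/2}}{\frac32\,\pi\,2^{5/4}}=0.181\ldots<0.19.
\]

In $Q$ we keep only the range $\tau=\mu_0t$, $0<t<1$. There $\zeta\le\tau$, so
by \eqref{eq:mu}
\[
 \frac{\sigma-\zeta}{\ell^{p+1}}
 \ge\sigma^{-p}\Bigl(1-(p+2)\frac\zeta\sigma\Bigr)
 \ge\sigma^{-p}\Bigl(1-\frac{5t}8\Bigr).
\]
Consequently,
\[
 \frac Q\Lambda\ge\sigma^{(1-p)/2}(1-x)^{(p-3)/2}
 \int_0^1\Bigl(1-\frac{5t}8\Bigr)\frac{t^{(p-1)/2}}{(1+t)^2}\,dt.
\]
Since $1-x\le1/\sigma$, the factor in front is at least $\sigma^{2-p}\ge1$. Also
$t^{(p-1)/2}\ge t^{1/4}$. Using
$\int_0^1(1+v^4)^{-1}dv=(\pi+2\log(1+\sqrt2))/(4\sqrt2)=0.86697\ldots$, we find
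\[
 \frac Q\Lambda\ge\int_0^1\Bigl(1-\frac{5t}8\Bigr)\frac{t^{1/4}\,dt}{(1+t)^2}
 =\frac{33}8\int_0^1\frac{dv}{1+v^4}-\frac{53}{16}=0.263\ldots>0.26.
\]
Thus $Q>N_1+N_2$, and \eqref{eq:QN} gives $F(\mu)>F(0)$. The doubled segment
has a smaller value of $J$, a contradiction.

\smallskip
\emph{Case $3/2<p<2$.} Now $\zeta^{p-3/2}\le(1+\zeta)^{1/2}$, so the integral in
\eqref{eq:N} is at most $\int_0^\infty(1+2\zeta)(1+\zeta)^{-3}d\zeta=3/2$. Since
$\kappa\le\pi/2$ and $4\sigma x\le2\sigma^2$, we obtain $N_1<0.75$ and
$N_2<2.2\,\sigma$. By \eqref{eq:QN} and \eqref{eq:mu},
\[
 F(0)-F(\mu)\le\frac{3\sigma\mu^2}{\pi}<0.03\,\sigma^3.
\]
On the other hand, $(3/2)^p/(p+1)$ increases for $p\ge3/2$, and
$j_p\le(5/6)^{p/2}$ by Jensen's inequality. So \eqref{eq:two-values} gives
\[
 J_{\rm seg}-J_{\rm eq}\ge\frac{9(3/2)^{3/2}-3}{5/2}-6(5/6)^{3/4}=0.1804\ldots.
\]
After scaling to perimeter $2\sigma$, the value of $J$ for the equilateral
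triangle lies below $F(0)$ by more than
$0.18\,(2\sigma/3)^{p+2}>0.035\,\sigma^3$. It is therefore smaller than
$F(\mu)$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
By \eqref{eq:two-values}, for $p\ge1$ the difference $T_p-S_p$ has the sign of
$L(p)-3$, where
\[
 L(p)=(2/3)^p\bigl(1+2(p+1)j_p\bigr).
\]
Since $j_p$ is decreasing and $j_p\le1$,
\[
 (\log L)'\le-\log\frac32+\frac{2}{2p+3}<0\qquad(p\ge1).
\]
Moreover, $L(1)=2+\log3>3$ and $L(2)=8/3<3$. Hence $p_*$ exists and is unique,
with $S_p<T_p$ on $[1,p_*)$ and $T_p<S_p$ on $(p_*,2]$. Its numerical value is
not used in the proof.

Let $-1<p<1$. Apply \eqref{eq:concave-order} to $f(r)=r^p/p$, or to
$f(r)=\log r$ if $p=0$. This gives $\theta_p(K)\ge S_pP$. For these functions
the measure $\nu$ in \eqref{eq:representation} has a positive density on
$(0,u)$. Since $K$ has interior points, for each $u$ we have $\Phi(r,u)=0<r^2$
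for all small $r>0$. Hence \eqref{eq:fixed-arc} is strict for every $u$, and
$\theta_p(K)>S_pP$.

Let $1\le p<2$, and take $\eta$ from Proposition~\ref{prop:triangles}. By
Jensen's inequality,
\begin{equation}\label{eq:jensen}
 |\gamma(s)-\gamma(t)|^p\ge\bigl(\E|\eta(s)-\eta(t)|^2\bigr)^{p/2}
 \ge\E|\eta(s)-\eta(t)|^p,
\end{equation}
so $J(\gamma)\ge\E J(\eta)$. By compactness, $J$ attains its minimum over
triangular loops of length $P$. Proposition~\ref{prop:minimizers} then yields
\[
 \theta_p(K)\ge P\min(S_p,T_p).
\]
The case $p=2$ follows by continuity.

Suppose that equality holds for some $1\le p<2$. Then both inequalities in
\eqref{eq:jensen} are equalities for almost all $(s,t)$. The function $w^{p/2}$
is strictly concave, so for such $(s,t)$ we have
$|\eta(s)-\eta(t)|=|\gamma(s)-\gamma(t)|$ almost surely. By Fubini's theorem and
continuity, $\gamma$ is congruent to a triangular loop. Thus $K$ is a minimizing
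triangle. By Proposition~\ref{prop:minimizers} it is equilateral, and this
forces $p\ge p_*$.

It remains to check sharpness. The equilateral triangle attains $T_p$. For
$K=[0,1]\times[0,\varepsilon]$ with $\varepsilon\to0$, the perimeter tends to
$2$ and $|B_1-B_2|$ converges in law to the distance between two independent
uniform points of $[0,1]$. Bounded convergence for $p>0$, and Fatou's lemma for
$p\le0$, give $\limsup\theta_p(K)/P\le S_p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACFGH} A.~Abrams, J.~Cantarella, J.~H.~G.~Fu, M.~Ghomi, R.~Howard,
Circles minimize most knot energies, Topology 42 (2003), 381--394.

\bibitem{BonnetEtAl} G.~Bonnet, A.~Gusakova, C.~Th\"ale, D.~Zaporozhets, Sharp
inequalities for the mean distance of random points in convex bodies,
Adv. Math. 386 (2021), 107813.

\bibitem{Connelly} R.~Connelly, Rigidity and energy, Invent. Math. 66 (1982),
11--33.

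\bibitem{CGR} G.~Csat\'o, D.~Giovagnoli, P.~Roy, Weighted perimeters and $p$th
moments of inertia of convex curves and surfaces, arXiv:2608.19851 (2026).

\bibitem{DEGKR} A.~Dumitrescu, A.~Ebbers-Baumann, A.~Gr\"une, R.~Klein,
G.~Rote, On the geometric dilation of closed curves, graphs, and point sets,
Comput. Geom. 36 (2007), 16--38.

\bibitem{Hall} R.~R.~Hall, A class of isoperimetric inequalities,
J. Analyse Math. 45 (1985), 169--180.

\bibitem{Kukushkin} M.~Kukushkin, The Zaporozhets--Tarasov inequality for an
arbitrary planar convex body, arXiv:2608.14833 (2026).

\bibitem{Luko} G.~L\"uk\H{o}, On the mean length of the chords of a closed
curve, Israel J. Math. 4 (1966), 23--32.

\bibitem{Sachs} H.~Sachs, \"Uber eine Klasse isoperimetrischer Probleme I, II,
Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 8 (1958/59).

\bibitem{Sallee} G.~T.~Sallee, Stretching chords of space curves,
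Geom. Dedicata 2 (1973), 311--315.

\bibitem{ShenAug2026} E.~Shen, The Zaporozhets--Tarasov conjecture on mean
distances, arXiv:2608.06470 (2026).

\bibitem{Shen} E.~Shen, A sharp perimeter inequality for mean distances on
convex curves, arXiv:2611.21661 (2026).

\bibitem{TokmachevBoundary} A.~S.~Tokmachev, Mean distance between random
points on the boundary of a convex body, J. Math. Sci. 286 (2024), 798--806.

\bibitem{Tokmachev2026} A.~S.~Tokmachev, Inequalities for convex functions of
random points inside and on the boundary of convex bodies, arXiv:2607.08869
(2026).

\end{thebibliography}
\end{document}
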